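\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\mb}{\mathcal{M}}
\newcommand{\eb}{\mathcal{E}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\ib}{\mathcal{I}}
\newcommand{\ab}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\lbb}{\overline{\mathcal{L}}}
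\newcommand{\ebb}{\overline{\mathcal{E}}}
\newcommand{\abb}{\overline{\mathcal{A}}}
\newcommand{\hhat}{\hat h^0}
\newcommand{\Hhat}{\widehat H^0}
\newcommand{\supnorm}[1]{\|#1\|_{\mathrm{sup}}}

\begin{document}
\title{On Counting Small Sections by Their Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{Yu2}, Yuan carried the Okounkov bodies of \cite{Ok, LM, KK} over to
Arakelov geometry. His main theorem recovers the volume of a big hermitian line
bundle from the bodies attached to flags over primes $p$, in the limit
$p\to\infty$. Moriwaki \cite{Mo} extended the method to incomplete linear
series. Later Yuan \cite{Yu3} simplified the proof and showed that the formula
is exact for every $p$. This note gives an elementary proof of the exact
formula. Its contents are the following:

\begin{itemize}
\item A direct comparison of the number of small sections with the number of
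their valuations, by the pigeonhole principle and digit expansions;
\item A proof of the main theorems of \cite{Yu2} and \cite{Yu3} that uses no
arithmetic ampleness, no reduction to a fibre and no successive minima;
\item Short deductions of the existence of the volume as a limit, of its
log-concavity, and of the arithmetic Fujita approximation.
\end{itemize}

\subsection*{The arithmetic volume}

Throughout, $X$ is an arithmetic variety, meaning an integral scheme that is
flat and projective over $\ZZ$. We write $d$ for its absolute dimension and $F$
for its function field. A hermitian line bundle $\lbb$ is a line bundle $\lb$ on
$X$ with a continuous, conjugation-invariant metric over $X(\CC)$. A section
$s\in H^0(X,\lb)$ is \emph{small} if $\supnorm{s}\leq 1$. The small sections
form a finite set $\Hhat(\lbb)$, and one puts
$$\hhat(\lbb)=\log\#\Hhat(\lbb),\qquad
\vol(\lbb)=\limsup_{m\to\infty}\frac{\hhat(m\lbb)}{m^d/d!}.$$
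We call $\lbb$ \emph{big} when $\vol(\lbb)>0$, and \emph{effective} when it has
a nonzero small section.

\subsection*{The Okounkov body}

Order $\ZZ^d$ lexicographically. Call a valuation $\nu:F^\times\to\ZZ^d$
\emph{admissible} if it is surjective, its residue field is finite, and every
residue class has a representative in $H^0(X,\ob_X)$. We always write $q$ for
the order of the residue field. The last condition is automatic when $q$ is
prime.

Since $X$ is proper over $\ZZ$, the valuation has a centre on $X$. For a nonzero
rational section $s$ of a line bundle, set $\nu(s)=\nu(s/\omega)$, where
$\omega$ is any local generator at the centre. Define
$$v(\lbb)=\nu\big(\Hhat(\lbb)-\{0\}\big),\qquad
\Delta_\nu(\lbb)=\text{the closure in $\RR^d$ of }\
\bigcup_{m\geq 1}\frac1m\, v(m\lbb).$$
This is Yuan's arithmetic Okounkov body.\footnote{The arXiv versions of
\cite{Yu2, Yu3} print $1/m^d$ in the definition; the factor used in their proofs
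is $1/m$.}

\begin{thma}
Let $\nu$ be an admissible valuation and let $\lbb$ be big. Then
$\Delta_\nu(\lbb)$ is compact and convex, and
$$\vol(\Delta_\nu(\lbb))\log q
=\lim_{m\to\infty}\frac{\hhat(m\lbb)}{m^d}=\frac{1}{d!}\vol(\lbb).$$
\end{thma}

The valuations of \cite{Yu2, Yu3} are admissible. In those papers $X$ is normal
and generically smooth, and $X\supset Y_1\supset\cdots\supset Y_d$ is a flag of
regular irreducible closed subschemes, with $Y_i$ of codimension $i$ and $Y_1$ a
vertical Cartier divisor. The local ring of $X$ at $Y_d$ then has regular
parameters $t_1,\dots,t_d$ such that $t_1,\dots,t_i$ cut out $Y_i$. To compute
$\nu_{Y.}(f)$ for $f\neq0$ in this ring, one divides $f$ by the largest possible
power of $t_1$, reduces modulo $t_1$, repeats with $t_2,\dots,t_d$, and records
the $d$ exponents. This valuation is a composite of $d$ discrete valuations. It
sends $t_1,\dots,t_d$ to the standard basis of $\ZZ^d$, and its residue field is
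that of $Y_d$. That field is $\fp$ in \cite{Yu2}, and it is $O_K/\wp$ with
$O_K=H^0(X,\ob_X)$ in \cite{Yu3}.

So Theorem A contains \cite[Theorem 1.1]{Yu3}. It also contains
\cite[Theorem A]{Yu2}, which is the formula
$$\lim_{p=\mathrm{char}(Y.)\to\infty}\vol(\Delta_{Y.}(\lbb))\log p
=\frac1{d!}\vol(\lbb),$$
since every term on the left equals the right-hand side. Allowing singular $X$
and general admissible $\nu$ adds nothing to the proof, and it removes the need
for resolution of singularities in the applications.

\subsection*{The method and earlier proofs}

The proofs in \cite{Yu2, Yu3} have two halves, and so does ours.

The main half compares $\#v(m\lbb)\log q$ with $\hhat(m\lbb)$. Both earlier
proofs slice $v(m\lbb)$ by the order of vanishing along $Y_1$, apply the
geometric theory on $Y_1$ to each slice, and sum. In \cite{Yu2} the errors add up
to $O(m^d/\log p)$. In \cite{Yu3} the sum is controlled by a theorem on
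filtrations of normed $O_K$-modules, which is derived, through \cite{YZ}, from
the estimates of Gillet--Soul\'e \cite{GS} on successive minima. Those estimates
also underlie the volume formula for the different convex body of
Boucksom--Chen \cite{BC}.

We do not slice. Let $N=\#v(\lbb)$, and let $B(a)$ be the set of global sections
of norm at most $a$. We show that
\begin{equation}\label{sandwich}
\#B(1/2)\ \leq\ q^N\ \leq\ \#B(cN),
\end{equation}
where $c$ depends only on $(X,\nu)$. A packing argument then compares both ends
with $\#B(1)$. The left inequality is a tree count in a valued field, of the kind
Poonen \cite{Po} uses for the zeros of sparse polynomials. The right one uses
sums with digits as coefficients, which Yuan \cite[\S2.4]{Yu2} uses inside a
single slice. Our contribution is to apply these two counts to the whole
valuation at once.

The other half shows that $\#v(m\lbb)/m^d$ tends to $\vol(\Delta_\nu(\lbb))$.
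This is \cite[Proposition 2.5]{Yu2}, which \cite{Yu3} quotes. Its proof there
rests on Zhang's arithmetic Nakai--Moishezon theorem \cite{Zh} and on the
decomposition of a big bundle into ample and effective parts \cite{Yu1}. We use
instead a device of \cite{BC}: any section becomes small after multiplication by
a high power of one section of norm less than $1$.

Beyond basic algebraic geometry and convexity, the proof of Theorem A quotes only
the growth bound (\ref{growth}) below and the formal properties of Weil heights
of points. The standard lemmas on lattice points and semigroups are proved in
full.

\subsection*{Log-concavity and Fujita approximation}

For completeness we also derive the two applications made in \cite{Yu2}. The
second was found independently by Chen \cite{Ch2}.

\begin{thmb}
If $\lbb_1$ and $\lbb_2$ are effective, then
$$\vol(\lbb_1+\lbb_2)^{\frac1d}\geq\vol(\lbb_1)^{\frac1d}+\vol(\lbb_2)^{\frac1d}.$$
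\end{thmb}

\begin{thmc}
Suppose that $\lbb$ is big and $\epsilon>0$. Then there are a birational morphism
$\pi:X'\to X$ of arithmetic varieties, an integer $n\geq1$ and an isometry
$n\,\pi^*\lbb=\abb+\ebb$, with $\abb$ ample and $\ebb$ effective, such that
$$\frac{1}{n^d}\vol(\abb)>\vol(\lbb)-\epsilon.$$
\end{thmc}

Ampleness is recalled in Section \ref{section fujita}. It includes smoothness of
the metric, so the metric of $\ebb$ is smooth whenever that of $\lbb$ is.

\subsection*{Notations}

Tensor products are written additively for line bundles and multiplicatively for
sections. The group $H^0(X,\lb)$ is a lattice in the real vector space
$H^0(X,\lb)\otimes\RR$, on which $\supnorm{\cdot}$ is a norm. Its rank is
denoted by $r(\lb)$. Constants implied by $O(\cdot)$ do not depend on $m$.

\section{The volume formula}

This section proves Theorem A. Section \ref{section big} extracts from bigness
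the two sections that we need. Section \ref{section body} computes the volume of
the body and reduces Theorem A to Theorem \ref{comparison}, which is proved in
Section \ref{section count}.

\subsection{Basics on small sections and bigness}\label{section big}

We begin with the classical packing bound.

\begin{lem}\label{packing}
Let $M$ be a lattice in a normed real vector space of dimension $r$, and put
$B(a)=\{s\in M:\|s\|\leq a\}$. For $a>0$ and $b\geq0$,
$$\#B(b)\leq(1+2b/a)^r\,\#B(a).$$
\end{lem}

\begin{proof}
Take a maximal subset $T\subset B(b)$ whose points are at mutual distances
greater than $a$. The real balls of radius $a/2$ centred at these points are
disjoint and lie in a ball of radius $b+a/2$. Comparing volumes gives
$\#T\leq(1+2b/a)^r$. By maximality, $B(b)\subset T+B(a)$.
\end{proof}

The next lemma is a Liouville inequality. The argument by heights is standard;
compare \cite[\S2]{BC}.

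\begin{lem}\label{liouville}
For every $\lbb$ there is a constant $C>1$ such that $\supnorm{s}>C^{-m}$ for all
$m\geq1$ and all nonzero $s\in H^0(X,m\lb)$. Consequently
$$\hhat(m\lbb)=O\big(m\,r(m\lb)\big).$$
\end{lem}

\begin{proof}
For a number field $K$ and a point $x\in X(K)=X(O_K)$, let
$h(x)=\widehat{\deg}(x^*\lbb)/[K:\QQ]$. If $s(x)\neq0$, then by definition
$$m[K:\QQ]\,h(x)=\log\#\big(x^*(m\lb)/O_K\,x^*s\big)
-\sum_{\sigma:K\to\CC}\log\|s(\sigma x)\|,$$
and so $\supnorm{s}\geq e^{-mh(x)}$. We therefore look for a point of bounded
height at which $s$ does not vanish.

The function $h$ is a Weil height for $\lb_\QQ$. Up to bounded functions, Weil
heights are additive, functorial, and non-negative for base-point-free bundles
\cite[Chapter 2]{BG}. Fix a finite surjective morphism
$\phi:X_\QQ\to\PP^{d-1}_\QQ$ and an integer $a$ such that
$a\,\phi^*\ob(1)-\lb_\QQ$ is base-point-free. Then $h\leq a\,h_0\circ\phi+O(1)$,
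where $h_0$ is the usual height on $\PP^{d-1}$. The points whose coordinates are
roots of unity have $h_0=0$ and are Zariski dense. Hence one of them lies outside
$\phi(\divv(s)_\QQ)$, and any $x$ above it will do.

Finally, Lemma \ref{packing} with radii $C^{-m}$ and $1$ gives
$\hhat(m\lbb)\leq r(m\lb)\log(1+2C^m)$.
\end{proof}

For a line bundle $L$ on a projective $\QQ$-scheme $Z$ of dimension at most $n$,
one has
\begin{equation}\label{growth}
\dim_\QQ H^0(Z,mL)=O(m^n);
\end{equation}
see \cite[Example 1.2.33]{La}. With Lemma \ref{liouville}, this gives for every
$\lbb$
\begin{equation}\label{orders}
r(m\lb)=O(m^{d-1}),\qquad \hhat(m\lbb)=O(m^d).
\end{equation}

\begin{pro}\label{two sections}
Let $\lbb$ be big.
\begin{itemize}
\item[(1)] Some positive multiple of $\lb$ has a nonzero global section $u$ with
$\supnorm{u}\leq 1/2$.
\item[(2)] If $t$ is a nonzero rational section of a line bundle $\mb$, then some
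positive multiple of $\lb$ has a nonzero global section $w$ such that $wt$ is
regular on $X$.
\end{itemize}
\end{pro}

\begin{proof}
If (1) fails, then Lemma \ref{packing} gives
$\hhat(m\lbb)\leq r(m\lb)\log5=O(m^{d-1})$, which contradicts bigness.

For (2), let $\ib$ be the sheaf of regular functions $f$ such that $ft$ is
regular. It is a nonzero coherent ideal, so it defines a closed subscheme $Z$
with $\dim Z_\QQ\leq d-2$. If (2) fails, then $H^0(X,m\lb)$ injects into
$H^0(Z,m\lb|_Z)$ for all $m\geq1$. Thus $r(m\lb)=O(m^{d-2})$ by (\ref{growth}),
and Lemma \ref{liouville} again gives $\hhat(m\lbb)=O(m^{d-1})$.
\end{proof}

\subsection{Volume of the body}\label{section body}

The following lemma and its proof go back to Khovanskii \cite{Kh} and Okounkov
\cite{Ok}; see also \cite[Proposition 2.1]{LM} and \cite{KK}. We allow infinite
volume, so that boundedness need not be checked beforehand.

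\begin{lem}\label{semigroup}
Let $\Gamma\subset\ZZ^d\times\ZZ_{>0}$ be a semigroup that generates $\ZZ^{d+1}$
as a group. Put $\Gamma_m=\{x:(x,m)\in\Gamma\}$, and let $\Delta$ be the closure
of $\bigcup_m\frac1m\Gamma_m$. Then $\Delta$ is convex, it is compact if its
volume is finite, and
$$\lim_{m\to\infty}\frac{\#\Gamma_m}{m^d}=\vol(\Delta)\in(0,\infty].$$
\end{lem}

\begin{proof}
The midpoint of $x/m$ and $y/n$ is $(nx+my)/(2mn)$, so the closed set $\Delta$ is
convex. It lies in no affine hyperplane because $\Gamma$ spans $\RR^{d+1}$, and
hence it contains a ball. If its volume is finite, it is therefore bounded. In
that case $\Gamma_m\subset m\Delta\cap\ZZ^d$ gives
$\limsup\#\Gamma_m/m^d\leq\vol(\Delta)$, and otherwise this bound is trivial.

Now take finitely many $\gamma_i=(x_i,m_i)\in\Gamma$, and let $P$ be the convex
hull of the points $x_i/m_i$. Every integral point of the cone
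$\sum_i\RR_{\geq0}\gamma_i$ has the form $\rho+\sum_i n_i\gamma_i$, with integers
$n_i\geq0$ and with $\rho$ in the finite set
$\ZZ^{d+1}\cap\sum_i[0,1)\gamma_i$. Write each such $\rho$ as
$\alpha_\rho-\beta_\rho$ with $\alpha_\rho,\beta_\rho\in\Gamma$, and put
$(y,n)=\sum_\rho\beta_\rho$. Then $(y,n)+\rho\in\Gamma$ for every $\rho$, whence
$$y+(mP\cap\ZZ^d)\subset\Gamma_{m+n}\qquad(m\geq1).$$
So $\liminf\#\Gamma_m/m^d\geq\vol(P)$. The polytopes $P$ exhaust the interior of
$\Delta$, and the lemma follows.
\end{proof}

Fix an admissible valuation $\nu$ for the rest of this section.

\begin{pro}\label{body}
If $\lbb$ is big, then $\Gamma=\bigcup_{m\geq1}v(m\lbb)\times\{m\}$ is a
semigroup that generates $\ZZ^{d+1}$ as a group. In particular,
$$\lim_{m\to\infty}\frac{\#v(m\lbb)}{m^d}=\vol(\Delta_\nu(\lbb)).$$
\end{pro}

\begin{proof}
Products of small sections are small, so $\Gamma$ is a semigroup. Let
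$x\in\ZZ^d$. Since $\nu$ is surjective, $\lb$ has a rational section $t$ with
$\nu(t)=x$. Take $u$ and $w$ from Proposition \ref{two sections}. For large $k$,
both $u^kwt$ and $u^kw$ are small. The corresponding elements of $\Gamma$ differ
by $(x,1)$, and the vectors $(x,1)$ generate $\ZZ^{d+1}$. Now apply Lemma
\ref{semigroup}.
\end{proof}

Choose a set $D\subset H^0(X,\ob_X)$ of $q$ representatives for the residue field
of $\nu$, and let $c$ be the maximum of $|a|$ on $X(\CC)$ over all $a\in D$. When
$q=p$ is prime, one can take $D=\{0,1,\dots,p-1\}$ and $c=p-1$.

\begin{thm}\label{comparison}
Let $\lbb$ be any hermitian line bundle, and put $N=\#v(\lbb)$. Then
\begin{equation}\label{explicit}
-r(\lb)\log5\ \leq\ N\log q-\hhat(\lbb)\ \leq\ r(\lb)\log(1+2cN).
\end{equation}
Moreover, as $m\to\infty$,
\begin{equation}\label{asymptotic}
\#v(m\lbb)\log q=\hhat(m\lbb)+O(m^{d-1}\log m).
\end{equation}
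\end{thm}

\begin{proof}[Proof of Theorem A, granting Theorem \ref{comparison}]
Divide (\ref{asymptotic}) by $m^d$. Proposition \ref{body} shows that
$\hhat(m\lbb)/m^d$ tends to $\vol(\Delta_\nu(\lbb))\log q$. This limit equals
$\vol(\lbb)/d!$ by definition, and it is finite by (\ref{orders}). So
$\Delta_\nu(\lbb)$ is compact and convex by Lemma \ref{semigroup}.
\end{proof}

\subsection{Comparison of the two counts}\label{section count}

\begin{lem}\label{count}
Let $\lb$ be a line bundle and $N\geq0$ an integer.
\begin{itemize}
\item[(1)] Let $S\subset H^0(X,\lb)$ be finite. If $\nu$ takes at most $N$ values
on the nonzero differences of elements of $S$, then $\#S\leq q^N$.
\item[(2)] If $s_1,\dots,s_N\in H^0(X,\lb)$ are nonzero and have distinct
valuations, then the $q^N$ sums $\sum_i a_is_i$ with $a_i\in D$ are distinct.
\end{itemize}
\end{lem}

\begin{proof}
(1) We use induction on $N$. There is nothing to prove if $\#S\leq1$, and this
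covers $N=0$. Otherwise fix $s_0\in S$, and let $t$ be a nonzero difference of
least valuation. For $s\in S$, the function $(s-s_0)/t$ lies in the valuation
ring. Its residue class divides $S$ into at most $q$ parts. Within one part,
every nonzero difference has valuation greater than $\nu(t)$, so at most $N-1$
values occur. Each part thus has at most $q^{N-1}$ elements.

(2) The difference of two distinct elements of $D$ has valuation $0$. Hence the
nonzero terms of $\sum_i(a_i-a_i')s_i$ have distinct valuations, and the sum can
vanish only if $a_i=a_i'$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Put $B(a)=\{s\in H^0(X,\lb):\supnorm{s}\leq a\}$. Differences of elements of
$B(1/2)$ are small, so Lemma \ref{count} (1) gives $\#B(1/2)\leq q^N$. Next
choose one small section for each of the $N$ elements of $v(\lbb)$. The sums in
Lemma \ref{count} (2) have norm at most $cN$, so $q^N\leq\#B(cN)$. This proves
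(\ref{sandwich}). By Lemma \ref{packing}, with $r=r(\lb)$,
$$5^{-r}\,\#B(1)\ \leq\ \#B(1/2)\ \leq\ q^N\ \leq\ \#B(cN)\ \leq\
(1+2cN)^r\,\#B(1).$$
Taking logarithms gives (\ref{explicit}).

Apply this to $m\lbb$, with $N_m=\#v(m\lbb)$. From (\ref{orders}) and
$\log(1+x)\leq\sqrt{x}$ we get
$$N_m\log q\leq O(m^d)+O(m^{d-1})\sqrt{N_m}.$$
Hence $N_m=O(m^{2d})$, and $\log(1+2cN_m)=O(\log m)$. Both ends of
(\ref{explicit}) are therefore $O(m^{d-1}\log m)$, which is (\ref{asymptotic}).
\end{proof}

The proof of Theorem A is now complete.

\section{Consequences}

Every arithmetic variety $X$ has an admissible valuation. Indeed, the smooth
locus $U$ of $X\to\Spec(\ZZ)$ is a non-empty open set, so it has a point over
some number field $K$. This point extends to a morphism $\Spec(O_K[1/n])\to U$
for some $n\geq 1$. Since $K$ has infinitely many primes of degree one, $U$ has a
closed point with residue field $\fp$ for some $p$. The local ring there is
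regular of dimension $d$, and a system of regular parameters gives an admissible
valuation as in the introduction. We fix one such $\nu$.

A first consequence is the following theorem of Chen \cite{Ch1}.

\begin{cor}
For every $\lbb$, the sequence $\hhat(m\lbb)/m^d$ converges.
\end{cor}

\begin{proof}
If $\lbb$ is big, this is part of Theorem A. Otherwise the sequence is
non-negative and its upper limit is $0$.
\end{proof}

\subsection{Log-concavity}

The deduction is that of \cite{LM, Yu2}, with no limit over $p$.

\begin{proof}[Proof of Theorem B]
Multiplication by the powers of a nonzero small section of one bundle shows that
$\vol(\lbb_1+\lbb_2)$ is at least the volume of the other. This settles the case
where one of the two volumes vanishes. In the remaining case it shows that all
three bundles are big. If $s_i$ is a small section of $m_i\lbb_i$, then
$s_1^{m_2}s_2^{m_1}$ is a small section of $m_1m_2(\lbb_1+\lbb_2)$. Therefore
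$$\Delta_\nu(\lbb_1)+\Delta_\nu(\lbb_2)\subset\Delta_\nu(\lbb_1+\lbb_2).$$
The Brunn--Minkowski inequality says that
$\vol(P+Q)^{1/d}\geq\vol(P)^{1/d}+\vol(Q)^{1/d}$ for non-empty compact convex
sets $P,Q\subset\RR^d$. Together with Theorem A it gives the result.
\end{proof}

\subsection{Fujita approximation}\label{section fujita}

Following \cite{Zh, Yu2}, a hermitian line bundle $\abb$ with smooth metric is
\emph{ample} if:
\begin{itemize}
\item[(a)] $\ab$ is ample on the generic fibre;
\item[(b)] its curvature is semipositive, and its degree on every vertical curve
is non-negative;
\item[(c)] the arithmetic intersection number $(\abb|_Y)^{\dim Y}$ is positive
for every horizontal integral closed subscheme $Y$.
\end{itemize}

As in \cite{Yu2, Ch2}, we blow up the base ideal of a set of small sections. As
in \cite{Ch2}, we give the moving part a Fubini--Study metric, so that no
plurisubharmonic envelope is needed.

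\begin{proof}[Proof of Theorem C]
We may assume $\epsilon<\vol(\lbb)$. By Theorem A, there are finitely many points
of $\bigcup_m\frac1m v(m\lbb)$ whose convex hull $P$ satisfies
\begin{equation}\label{polytope}
d!\,\vol(P)\log q>\vol(\lbb)-\epsilon>0.
\end{equation}
After raising sections to powers, these points are $\nu(s_i)/m$ for nonzero small
sections $s_1,\dots,s_k$ of a single bundle $m\lbb$.

Embed $X$ in some $\PP^b_\ZZ$. Put $\bb=\ob(1)|_X$, and let
$z_0,\dots,z_b\in H^0(X,\bb)$ be the coordinates, numbered so that $z_0\neq0$.
Proposition \ref{two sections} (2), applied to $-\bb$, gives a nonzero
$g\in H^0(X,a\lb-\bb)$ for some $a\geq1$. Multiplying $g$ by a power of the
section $u$ from part (1), and enlarging $a$ accordingly, we arrange that
$$0<\theta:=k\sum_j\supnorm{gz_j}^2<1.$$

\emph{The decomposition.}
Let $\pi:X'\to X$ be the blow-up of the base ideal of $s_1,\dots,s_k$. It is an
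arithmetic variety, closed in $X\times\PP^{k-1}$. Let $\mb$ be the pull-back to
$X'$ of $\ob_{\PP^{k-1}}(1)$, with coordinate sections $\sigma_1,\dots,\sigma_k$.
Then $\pi^*s_i=e\sigma_i$, where $e$ is the section defining the exceptional
divisor. For an integer $l\geq1$, put
$$n=lm+a,\qquad \ab=l\mb+\pi^*\bb,\qquad \eb=n\,\pi^*\lb-\ab.$$
The line bundle $\ab$ is ample on the scheme $X'$, and it is generated by the
sections $\tau_{ij}=\sigma_i^l\,\pi^*z_j$. Give it the metric for which
$\sum_{i,j}\|\tau_{ij}\|^2=\theta$ at every point, and give $\eb$ the metric for
which $n\,\pi^*\lbb=\abb+\ebb$. The nonzero section $f=e^l\,\pi^*g$ of $\eb$
satisfies $f\tau_{ij}=\pi^*(s_i^l\,gz_j)$. Hence, at every point,
$$\theta\,\|f\|^2=\sum_{i,j}\|\pi^*(s_i^l\,gz_j)\|^2\leq\theta.$$
So $\ebb$ is effective.

\emph{Ampleness.}
The metric of $\abb$ is a constant multiple of a pulled-back Fubini--Study
metric, so it is smooth and semipositive. Thus (a) and (b) hold. We check (c) by
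the usual induction on $\delta=\dim Y$. Choose $\tau=\tau_{ij}$ not identically
zero on $Y$. Then
$$(\abb|_Y)^{\delta}=(\abb|_{\divv(\tau|_Y)})^{\delta-1}
-\int_{Y(\CC)}\log\|\tau\|\;c_1(\abb)^{\delta-1}.$$
The first term is non-negative, by induction for the horizontal components and
by the ampleness of $\ab$ for the vertical ones. Since $\|\tau\|^2\leq\theta<1$,
the second term, sign included, is at least
$-\frac12\log\theta\cdot\deg_{\ab}(Y_\QQ)>0$.

\emph{The volume.}
The valuation $\nu$ is also admissible on $X'$. The sections $\tau_{i0}$ are
small, and $\nu(\tau_{i0})-l\nu(s_i)$ does not depend on $i$. So the convex hull
of their valuations is a translate of $lmP$. Since $\vol(P)>0$, some $d+1$ of
these valuations are affinely independent. The monomials of degree $h$ in the
corresponding sections give $\#v(h\abb)\geq\binom{h+d}{d}$, so $\abb$ is big by
(\ref{asymptotic}). Theorem A on $X'$ now yields
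$$\frac{1}{n^d}\vol(\abb)=\frac{d!\,\vol(\Delta_\nu(\abb))\log q}{n^d}
\geq\Big(\frac{lm}{lm+a}\Big)^d\,d!\,\vol(P)\log q.$$
By (\ref{polytope}), the right-hand side exceeds $\vol(\lbb)-\epsilon$ once $l$
is large.
\end{proof}

\end{document}
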